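# Resistance Distance Sets the Error of Tree-Based Theory for Networks with Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree-based theory often predicts bond percolation well on networks that are full of short cycles. Numerical evidence has suggested that its error $E$ is governed by the excess of the mean intervertex distance over that of a rewired network. We prove that on regular networks with a spectral gap it is governed instead by the mean *resistance* distance $R$. The error lies between two constant multiples of $R-R_\infty$, where $R_\infty$ is the value for a large rewired network, up to a finite-size term that is optimal apart from logarithms. The constants depend only on the gap, and the clustering is arbitrary. For large, highly clustered networks of degree $z$, it follows that $E$ has order exactly $z^{-2}$. We also show that the criterion based on intervertex distance is neither necessary nor sufficient for accuracy.

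## I. Introduction

Much of what is known analytically about spreading on networks comes from treating the network as a tree. For bond percolation, this gives the $p_k$-theory [1], the $P(k,k')$-theory [2], and message passing [3]. Real networks contain many short cycles, so it is a basic problem to determine how wrong these theories are on a given network.

Melnik *et al.* [4] measured the error by the area $E$ between the predicted and actual percolation curves. They found that $E$ correlates poorly with the clustering coefficient $C$ but well with $(\ell-\ell_1)/z$. Here $z$ is the mean degree, and $\ell$ and $\ell_1$ are the mean intervertex distances before and after rewiring. They proposed that the theory is accurate when $\ell-\ell_1\lesssim z/10$, and supported this with a heuristic calculation for networks without clustering.

Later studies isolated or corrected the effect of loops [5,6], found it to be weak in clique models of large degree [7], and traced failures to modularity and slow mixing [8,9]. Message passing is now understood to describe a cloned network [10] and to respond to cycles rather than to cluster size [11].

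Rigorous results give the limiting threshold and size of the giant connected component (GCC) on expanders of large girth [12,13] and on suitable networks of growing degree [15–17]. For general expanders, they identify the GCC size with the percolation probability of the local limit [14]. Return probabilities of walks are known to control the critical window [18] and the threshold shift on spread-out lattices [19], and resistance controls percolation on trees [20]. To our knowledge, none of this work determines the order of the error on a given clustered network.

In this paper we determine that order for every regular network with a spectral gap. Section II fixes the setting. Section III states the result and compares it with the criterion of Ref. [4], and Sec. IV concludes. The main theorem is proved in Appendices A–C.

## II. Bond Percolation on Regular Networks

### A. Tree-Based Theory

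Let $G$ be a simple network with $N$ nodes, all of degree $z\ge3$, and put $b=z-1$. Each edge is occupied independently with probability $p$. Let $S(p)$ be the expected fraction of nodes in the largest cluster. The three theories above coincide on $G$ and predict
$$S_{\rm th}=1-v^z,\qquad v=1-p+pv^b ,$$
where $v$ is the smallest solution in $[0,1]$. The error measure of Ref. [4], in the limit of a fine grid, is
$$E=\int_0^1|S_{\rm th}(p)-S(p)|\,dp .$$

### B. Resistance Distance

Let $z=\mu_1\ge\dots\ge\mu_N$ be the adjacency eigenvalues. We say that $G$ has *gap* $\gamma\in(0,1/4]$ if $|\mu_i|\le(1-\gamma)z$ for all $i\ge2$. This rules out bottlenecks but allows high clustering.

Make each edge a unit resistor, and let $R$ be the effective resistance averaged over all $N^2$ ordered pairs of nodes. Then [21]
$$R=\frac2N\sum_{i\ge2}\frac1{z-\mu_i}.\tag{1}$$
For a fully rewired (random regular) network with fixed $z$ and $N\to\infty$, the limiting spectrum [22,23] gives $R\to R_\infty=2b/(b^2-1)$. Thus $R-R_\infty$ is the electrical counterpart of $\ell-\ell_1$.

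## III. Predicting the Error

### A. Dependence on Mean Resistance

We write $c,K$ for positive absolute constants and $c_\gamma,K_\gamma$ for positive constants that depend only on $\gamma$. Their values may change from line to line.

**Theorem 1.** *Every simple $z$-regular network with $z\ge3$ and gap $\gamma$ satisfies*
$$c_\gamma(R-R_\infty)-K_\gamma\eta\;\le\;E\;\le\;\frac K\gamma(R-R_\infty)+K_\gamma\eta,\qquad \eta=\frac{\ln^2N}{zN^{2/3}} .$$

The term $\eta$ is optimal up to logarithms. On the complete network, $R-R_\infty=O(N^{-2})$. However, the largest cluster has order $N^{2/3}$ throughout the window $|bp-1|\le N^{-1/3}$ [24], so $E\ge c/(zN^{2/3})$.

The upper bound has three steps.

1. We mark edges at random so that a node's cluster contains a marked chord with probability at least $S_{\rm th}$. This step makes the interpretation of Ref. [11] quantitative.
2. As $p$ increases, such clusters merge no more often than they are created, and their creation is controlled by closed non-backtracking walks. This counting is in the spirit of area theorems in coding theory [25].
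3. The gap converts a shortage of mergers into the statement that almost all of their nodes lie in one cluster.

### B. Dependence on Clustering

**Corollary 2.** *Under the same assumptions,*
$$c_\gamma\,\frac{C}{z^2}-K_\gamma\eta\le E\le\frac{K}{\gamma^2z^2}+K_\gamma\eta .$$

*Proof.* Put $y_i=\mu_i/z$ and insert $(1-y)^{-1}=1+y+y^2/(1-y)$ in Eq. (1). Since $\sum_{i\ge2}y_i=-1$ and $\sum_i y_i^2=N/z$, we obtain $R\le 2/z+2/(\gamma z^2)$. Also $R_\infty\ge2/z$, which gives the upper bound. The lower bound follows from Eq. (A5) below, because $\Lambda\ge q_3=Cz/b^2$. ∎

The transition occupies a range of $p$ of width about $1/z$, so a theory that misdescribed it would have $E\gtrsim1/z$. The corollary shows that even maximal clustering costs a further factor of $z$ less than this.

### C. Comparison with Mean Intervertex Distance

*The criterion of Ref. [4] is not sufficient.* Take two cliques of $z+1$ nodes and delete one edge from each. Restore the degrees with two edges between the cliques. Then $\ell\le3$, so $(\ell-\ell_1)/z\to0$ as $z\to\infty$. Both connecting edges are unoccupied with probability $(1-p)^2$, so $S\le1-(1-p)^2/2$. Since $S_{\rm th}\to1$ for each $p>0$, we have $\liminf E\ge1/6$. Resistance detects this failure, as $R\ge1/4$ while $R_\infty\to0$.

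*It is not necessary.* Take a 3-regular network on $n$ nodes with second eigenvalue at most $2.9$, which exists for arbitrarily large $n$ [23]. Replace each node by a clique of size $m\ge2$, and join adjacent cliques completely. Then $z=4m-1$. The eigenvalues are $-1$ and $m(\mu+1)-1$, where $\mu$ runs over the original ones, so the gap is $1/40$. As $n\to\infty$, we have $\ell\ge\log_2n-K$, whereas $\ell_1\le(1+o(1))\log_bN$ [26]. Thus $(\ell-\ell_1)/z\to\infty$, although $\limsup E\le K/z^2$.

*Even with a gap, $\ell-\ell_1$ does not bound $E$.* Join two cells of an $n\times n$ grid when they share a row or column. Then $z=2n-2$, $C\to1/2$, and the other eigenvalues are $n-2$ and $-2$. Corollary 2 shows that $E$ has order $z^{-2}$. The diameter is 2, so $\ell$ is as small as possible and $\ell-\ell_1\le0$.

## IV. Conclusions

On regular networks with a gap, the error of tree-based theory has the order of the excess mean resistance, apart from finite-size rounding. The intervertex distance records only shortest paths, whereas percolation and electric current both use all paths.

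Our examples do not contradict the correlation observed in Ref. [4], but they show that it is not a general law. Theorem 1 does not cover heterogeneous degrees or processes other than bond percolation, and we have not optimized its constants. Finding the analogue of $R-R_\infty$ for heterogeneous networks is the natural next problem.

## Appendix A: Trees, Chords, and Non-Backtracking Walks

We write $\langle Z;\mathcal E\rangle$ for the expectation of $Z$ restricted to an event $\mathcal E$. Put
$$\theta=S_{\rm th},\qquad \lambda=bp,\qquad \sigma=1-v^b,\qquad \rho=1-v^2 .$$
For $\lambda>1$, put $\epsilon=1-1/\lambda$, so that $d\epsilon=b\lambda^{-2}dp$.

### 1. Estimates on the tree

For $1/b<p<1$, we have $1-v=p\sigma$ and hence $1/\lambda=b^{-1}\sum_{j=0}^{b-1}v^j$. The arithmetic–geometric mean inequality gives $v^{b-1}\le\lambda^{-2}$. Differentiation gives $d\sigma/d\epsilon=b^2v^{b-1}/\sum_j jv^{j-1}\le4$. Also $v(1-pv^{b-1})=1-p$. Therefore
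$$v^{b-1}\le\lambda^{-2},\quad \epsilon\le\sigma\le4\epsilon,\quad \theta\le6\epsilon,\quad \rho\le8p\epsilon,\quad 0\le \frac{d\rho}{dp}\le10,\quad v^2\le2(1-p).\tag{A1}$$

Let $\mathcal T$ be the cluster of a node in the infinite $z$-regular tree. A *branch*, meaning an edge together with everything beyond it, contributes finitely many nodes with probability $v$.

Conditioned to be finite, $\mathcal T$ is a percolation cluster with parameter $p^*=pv^{b-1}$. The number $\lambda^*=bp^*$ equals $\lambda$ below the threshold and lies in $[1-4\epsilon,1-\epsilon]$ above it. The conditional mean of $|\mathcal T|$ is at most $\frac32(1-\lambda^*)^{-1}$. By the tree-graph inequality [27], the conditional second moment is at most the cube of this mean. Since $v^z\le e^{1-\lambda}$,
$$m_2:=\langle|\mathcal T|^2;|\mathcal T|<\infty\rangle\le Ke^{-\lambda}(1-\lambda^*)^{-3}.$$

### 2. Chords

For a node set $X$ that is connected in $G$, let $\chi(X)$ be the number of edges inside $X$, occupied or not, minus $(|X|-1)$. This number cannot decrease when $X$ grows to a larger connected set. Let $D(X)$ be the union of the clusters that meet $X$. It does not depend on the states of the edges inside $X$. Put $Y(X)=v^{2\chi(D(X))}$.

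**Lemma 3.** *For connected $X$, we have $\langle Y(X)\rangle\le v^{(b-1)|X|+2}$. For a node $x$ and $M>0$,*
$$\Pr(|D(x)|>M)\le\theta+m_2/M^2-\langle1-v^{\chi(D(x))};|D(x)|\le M\rangle .$$

*Proof.* Give each node $z$ stubs, and call the stubs on a spanning tree of $X$ *spent*. This leaves $(b-1)|X|+2$ unspent stubs in $X$. While some unspent stub leads out of the current set, spend it and reveal its edge. If the edge is occupied, add the new node with $b$ unspent stubs.

The process ends at $D=D(X)$. The $n$ remaining stubs lie on the $\chi(D)$ edges inside $D$ that are not in the exploration tree, with one or two stubs on each. Thus $\chi(D)\le n\le2\chi(D)$.

Now attach an independent percolated branch to each remaining stub. Every stub has then been treated as it would be on the tree, so the result is distributed as $(b-1)|X|+2$ independent branches. Computing the probability that it is finite gives
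$$\langle v^n\rangle=v^{(b-1)|X|+2},$$
which proves the first claim.

For $X=\{x\}$, the result is a copy of $\mathcal T$ with $|\mathcal T|\ge|D|$. Given the exploration, it is infinite with probability $1-v^n\ge1-v^{\chi(D)}$. The second claim follows on splitting the event $|D|>M$ according to whether $\mathcal T$ is finite, and using Markov's inequality. ∎

The largest cluster has at most $M+\#\{x:|D(x)|>M\}$ nodes. Taking $M=M_0:=(Nm_2)^{1/3}$, we obtain
$$\theta-S\ge\Phi-\xi,\qquad \Phi=\frac1N\Big\langle\sum_{|D|\le M_0}|D|\,(1-v^{\chi(D)})\Big\rangle\in[0,1],\tag{A2}$$
where the sum is over clusters and $\xi=2N^{-2/3}m_2^{1/3}$. The bound on $m_2$ gives
$$\int_0^1\min(1,\xi)\,dp\le K\eta .\tag{A3}$$

### 3. Non-backtracking walks

Let $A_t(x,y)$ count non-backtracking walks of length $t$ from $x$ to $y$, and put $q_t=b^{-t}\,{\rm tr}A_t/N$. The standard recursion for these matrices (see, e.g., [28]) gives
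$$\sum_{t\ge0}A_ts^t=(1-s^2)(I-sA_1+bs^2I)^{-1}.$$

For $i\ge2$, both roots of $y^2-\mu_iy+b$ have modulus at most $y_0=(1-\gamma)b$. This holds because $y_0\ge\sqrt b$ and $y_0+b/y_0\ge(1-\gamma)z$. Expanding the generating function therefore gives
$$|b^{-t}A_t(x,y)-z/(bN)|\le2(t+1)(1-\gamma)^t\qquad(t\ge1).\tag{A4}$$

Choose $L\le K_\gamma\ln N$ so that the right-hand sides sum to at most $1/N$ over $t>L$, and put $\Lambda=\sum_{t=1}^Lq_t$. Set $s=1/b$ in the generating function and take the trace over the nonconstant eigenvectors. By Eq. (1),
$$\frac R{R_\infty}=1-\frac1N+\sum_{t\ge1}\Big(q_t-\frac z{bN}\Big).$$
Hence
$$\Big|\Lambda-\frac{R-R_\infty}{R_\infty}\Big|\le\frac{4L}N,\qquad q_t\le\frac3N\quad(t>L).\tag{A5}$$
Since $2\le bR_\infty\le3$, it suffices to prove Theorem 1 with $\Lambda/b$ in place of $R-R_\infty$.

## Appendix B: Upper Bound on the Error

By Eqs. (A2) and (A3), $\int(S-\theta)_+\,dp\le K\eta$. It remains to bound $\int(\theta-S)_+\,dp$, so we assume $1/b<p<1$.

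### 1. Lit clusters

Give each edge $e$ independent uniform labels $\tau_e,\tau'_e\in[0,1]$. At "time" $p$, the edge is occupied if $\tau_e\le p$ and *marked* if $\tau'_e\le\rho(p)$.

A *spark* is a marked edge, occupied or not, whose ends are joined by an occupied path that avoids it. A cluster, and each of its nodes, is *lit* if the cluster contains a spark. Let $U$ be the set of lit nodes. We write $G-\pi$ for $G$ with the edges of a walk $\pi$ removed. A node that is lit in $G-\pi$ is lit in $G$, and it stays lit as $p$ grows.

Any marked edge inside a cluster $D$ and outside an occupied spanning tree of $D$ is a spark. Given the occupied edges, $D$ is therefore unlit with probability at most $v^{2\chi(D)}$. Lemma 3 gives
$$\langle|U|\rangle\ge N\theta .\tag{B1}$$

Fix $\epsilon_1=2^{-j}$ with $j\ge0$. Let $p_1$ be the time at which $\epsilon=\epsilon_1$, with $p_1=1$ if $j=0$. Call a cluster *large* if it has at least $M=\epsilon_1^{-2}$ nodes, and *small* otherwise.

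Let $W(X)=\min(M,|D(X)|)$, evaluated at time $p_1$. At that time, $\langle\min(M,|\mathcal T|)\rangle\le8/\epsilon_1$ by Appendix A. Because $\mathcal T$ dominates each cluster,
$$\langle W(X)\rangle\le w_t:=8M\min(1,t\epsilon_1)\qquad\text{for }|X|=t .$$

### 2. Short circuits

Let $\pi=(x_0,\dots,x_s)$ be a non-backtracking walk, and let $D_i$ be the cluster of $x_i$ in $G-\pi$. Two distinct indices are *linked* if their clusters coincide or are joined by a marked edge of $G-\pi$. We call $\pi$ a *short circuit* if every $D_i$ is unlit in $G-\pi$ and $(0,s)$ is the only linked pair.

**Lemma 4.** *For $s\ge1$,*
$$b^{-s}\sum_{\pi\text{ of length }s}\langle W(\pi);\pi\text{ is a short circuit}\rangle\le KN\lambda^{-s-1}\sum_{t=s}^Nq_tw_t\min\Big(1,\frac1{t\epsilon}\Big).$$
*The same holds with $W$ and $w_t$ replaced by 1.*

*Proof.* In each case below we complete $\pi$ to a simple cycle, of some length $t\ge3$ and with node set $X$, and we sum over all completions. Once the lengths of the pieces are fixed, there are at most $Nq_tb^t$ choices of $\pi$ and its completion. We have $D(X)=\bigcup_iD_i$ and $W(\pi)\le W(X)$.

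By Harris's inequality [29], increasing and decreasing functions of independent labels are negatively correlated. Thus, if $Y'\ge0$ decreases as edges become occupied, then for any $r$ edges inside $X$,
$$\langle Y'\,W(X);\text{these edges are occupied}\rangle\le p^rw_t\langle Y'\rangle .$$

*Case 1: $D_0=D_s$.* An occupied path of length $t-s\ge0$ completes the cycle. Form a spanning tree of $D(X)$ from occupied spanning trees of $D_0,\dots,D_{s-1}$ and the first $s-1$ edges of $\pi$. All other edges inside $D(X)$, except the last edge of $\pi$, must be unmarked. This has conditional probability $v^{-2}Y(X)$, whose mean is at most $\lambda^{-2t}$ by Lemma 3 and Eq. (A1). The contribution of length $t$ is at most $Nq_tw_t\lambda^{-s-t}$.

*Case 2: $D_0\ne D_s$.* Let $m\ge1$ edges of $G-\pi$ join $D_0$ to $D_s$. Given the occupied edges, $\pi$ is a short circuit with probability at most
$$(1-v^{2m})\,v^{2\chi(D(X))-2m}.$$
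Share this equally among the $m$ edges. Each of them completes a cycle with occupied paths of lengths $r_1$ in $D_0$ and $r_2$ in $D_s$, where $t=s+r_1+r_2+1$. Counting the choices and the occupation probabilities gives a factor of at most $Nq_t\,b\lambda^{r_1+r_2}$, including the prefactor $b^{-s}$.

If $m\le(b-1)t/8$, the share is at most $\rho v^{-(b-1)t/4}Y(X)$, whose mean is at most $\rho\lambda^{-3t/2}$. There are at most $t$ pairs $(r_1,r_2)$, so the contribution is at most $8Nq_tw_t\,t\epsilon\,\lambda^{-s-t/2}$.

If $m>(b-1)t/8$, suppose by symmetry that $r_1\ge r_2$. The share is at most $16Y'/(bt)$, where $Y'=v^{2\chi(D_0\cup\dots\cup D_{s-1})}$. Let $X'$ consist of $x_0,\dots,x_{s-1}$ and the path in $D_0$. Then $Y'$ equals $Y(X')$ evaluated with the edge $x_{s-1}x_s$ unoccupied. Hence
$$\langle Y'\rangle\le\frac{\langle Y(X')\rangle}{1-p}\le2\lambda^{-2(s+r_1)} .$$
The contribution is at most
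$$32Nq_tw_t\,\frac{\lambda^{-2s}}t\sum_{r_1+r_2=t-s-1}\lambda^{-|r_1-r_2|}\le64Nq_tw_t\lambda^{-2s}\min\Big(1,\frac1{t\epsilon}\Big).$$

Since $1/\lambda\le e^{-\epsilon}$ and $t\ge3$, all three contributions obey the stated bound. ∎

### 3. Births and mergers

A *birth* occurs when occupying or marking an edge $f$, both of whose ends were unlit, creates a lit cluster. At that moment, either the ends of $f$ lie in one cluster of $G-f$, or a marked edge joins their two clusters. So $f$ is a short circuit of length 1.

This event and $W(f)$ do not depend on the labels of $f$. The times at which $f$ becomes occupied and marked have total density $1+d\rho/dp\le11$. No births occur below the threshold, where $\rho=0$.

Let $B$ be the expected sum of $W(f)$ over births up to time $p_1$. Integrating Lemma 4 with $s=1$ gives
$$B\le KNM\epsilon_1\Psi,\qquad\Psi=\sum_{t\le N}q_t\,\psi(t\epsilon_1),\tag{B2}$$
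where $\psi(y)=y$ for $y\le1$ and $\psi(y)=(1+\ln y)/y$ for $y>1$.

This has two consequences. First, every lit cluster contains a birth. So at any time $p\le p_1$, the expected number of nodes in small lit clusters is at most $B$.

Second, call $f$ a *junction* if its ends lie in different lit clusters of $G-f$, at least one of them large. Let $J(p)$ be the expected number of junctions. Then $\int^{p_1}J\,dp$ is the expected number of mergers of two lit clusters, at least one large, up to time $p_1$. Inside each large cluster of time $p_1$, mergers of lit clusters cannot outnumber births, and each birth has weight $M$. Therefore
$$\int_{1/b}^{p_1}J\,dp\le B/M .\tag{B3}$$

### 4. One lit cluster dominates

**Lemma 5.** *The expected number of nodes in large lit clusters, other than the largest lit cluster, is at most*
$$\frac K\gamma\Big[\frac J{b\epsilon}+\frac N{\lambda^2}\sum_{t\le N}q_t\min\Big(t,\frac1{t\epsilon^2}\Big)\Big].$$

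*Proof.* Fix the configuration, and let $D$ be such a cluster. Let $h(x)$ be the probability that a simple random walk on $G$ from $x$ first meets $U$ in $D$. Then $h=1$ on $D$, and $h=0$ on a lit cluster that is at least as big. So $\sum_x(h(x)-\bar h)^2\ge|D|/2$, where $\bar h$ is the mean of $h$. Since $h$ is harmonic off $U$, the gap gives
$$\frac{\gamma|D|}2\le h^{\mathsf T}(I-A_1/z)h=\sum_{x\in D}\Pr\nolimits_x(\text{the walk first returns to }U\text{ outside }D).$$

We bound the sum of the right-hand side over $D$. Erase the backtracking steps from the excursion. This leaves a non-backtracking walk $\pi=(x_0,\dots,x_n)$ whose ends are in different lit clusters and whose interior nodes are unlit. We will use the fact that a random walk on the tree ever reaches a given node at distance $s$ with probability $b^{-s}$.

*Suppose that the interior walk $(x_1,\dots,x_{n-1})$ has a linked pair.* Take a shortest subwalk $\pi'$ of it that has one. Links persist when edges are restored to the network, so only the two ends of $\pi'$ are linked. Thus $\pi'$ is a short circuit.

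By reversibility, the excursions from all nodes of $U$ together visit each node once in expectation, counting the initial but not the final visit. Lifting to the tree, the excursions whose reduction contains a given $\pi'$ of length $s$ therefore have total probability at most $b^{-s}$. Summing Lemma 4 over $s$, with $W=1$, gives the second term of the claim.

*Suppose that it has no linked pair.* Then the clusters $D_0,\dots,D_n$ in $G-\pi$ are distinct, $D_0$ is large and lit, $D_n$ is lit, and the others are unlit. Call any such $\pi$ *good*. These excursions contribute at most $\sum_\pi b^{-n}\Pr(\pi\text{ is good})$.

Goodness does not depend on the edges of $\pi$. So
$$\Pr(\pi\text{ is good})=p^{-(n-1)}\Pr(\pi\text{ is good and its first }n-1\text{ edges are occupied}).$$
On the latter event, the last edge $f$ is a junction. The other edges of $\pi$ are bridges of the cluster of $x_{n-1}$ in $G-f$.

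For given $n$ and oriented $f$, this event holds for at most one $\pi$. Indeed, suppose that it also holds for $\pi^*$. Traced backwards from $f$, the two walks separate at some interior node $x_i$. The next edge of $\pi^*$ is a bridge that is not in $\pi$, so everything beyond it lies in $D_i$. This includes the lit initial cluster of $\pi^*$, which is impossible because $D_i$ is unlit.

The good walks therefore contribute at most $2J\sum_{n\ge1}b^{-n}p^{-(n-1)}=2J/(b\epsilon)$. ∎

### 5. Integration over $p$

By Eq. (B1), $N(\theta-S)$ is at most the expected number of lit nodes outside the largest lit cluster. We integrate over the window $\epsilon_1/2<\epsilon\le\epsilon_1$.

- Small clusters contribute at most $2\epsilon_1B/b$. For $j\ge1$ the window has length at most $2\epsilon_1/b$ in $p$, and for $j=0$ no cluster is small.
- The first term of Lemma 5 contributes at most $K\epsilon_1B/(\gamma b)$, by Eq. (B3).
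- The second term contributes at most $KN\Psi/(\gamma b)$, by direct integration in $\epsilon$.

By Eq. (B2), the integral of $(\theta-S)_+$ over the window is at most $K\Psi/(\gamma b)$.

Now sum over $j$ with $2^{-j}\ge N^{-1/3}$. Since $\sum_j\psi(t2^{-j})\le K$, the terms of $\Psi$ with $t\le L$ sum to at most $K\Lambda$. By Eq. (A5), those with $t>L$ contribute at most $K\ln^2N/(N\epsilon_1)$ for each window, and so at most $KN^{-2/3}\ln^2N$ in all. In the remaining range $\epsilon<N^{-1/3}$, the bound $\theta\le6\epsilon$ gives a contribution of at most $K\eta$. Hence
$$E\le\frac{K\Lambda}{\gamma b}+\frac{K\eta}\gamma .$$
This proves the upper bound of Theorem 1.

## Appendix C: Lower Bound on the Error

By Eqs. (A2) and (A3), it suffices to show that $b\int\Phi\,dp\ge c_\gamma\Lambda-K/N$. We may assume $N\ge N_0(\gamma)$, since smaller networks are covered by increasing $K_\gamma$ in the theorem.

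### 1. Reduction to simple cycles

Put $a_n=\max_{x,y}b^{-n}A_n(x,y)$. By Eq. (A4), $a_n\le2(n+1)(1-\gamma)^n+2/N$. Define $\tilde q_t$ like $q_t$, but counting only walks that are simple cycles, and put $\tilde\Lambda=\sum_{t\le L}\tilde q_t$.

Split a closed non-backtracking walk at its first repeated node. It consists of a rooted simple cycle and two non-backtracking walks, of lengths $i$ and $i'$, from the root to a common node. There are at most $\frac32b^{i+i'}a_{\max(i,i')}$ such pairs of walks. Summing over $i,i'\le L$ gives
$$\Lambda\le K_\gamma\tilde\Lambda .\tag{C1}$$

A subtree $F$ of $G$ is a cluster, with exactly its own edges occupied, with probability
$$p^{|F|-1}(1-p)^{(b-1)|F|+2-\chi(F)} .$$
Also $1-v^\chi\ge\chi\,p\sigma(1-p)^\chi$. Each of the $\chi(F)$ additional edges $e$ inside $F$ closes one cycle $\Gamma$.

Lift the path $\Gamma-e$ to the $z$-regular tree that covers $G$, declare it occupied, and let $\mathcal T_\Gamma$ be its cluster there. Summing over the subtrees $F$ that contain $\Gamma-e$, and using $\sigma p^t\ge\epsilon b^{-t}$, we get
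$$\Phi\ge\frac\epsilon N\sum_{(\Gamma,e)}b^{-|\Gamma|}Z_{\Gamma,e},\qquad Z_{\Gamma,e}=\big\langle|\mathcal T_\Gamma|;\ |\mathcal T_\Gamma|\le M_0,\ \mathcal T_\Gamma\text{ projects injectively to }G\big\rangle .$$
There are $\frac12N\tilde q_tb^t$ pairs $(\Gamma,e)$ of length $t$. Below we use only $\epsilon\le1/3$. In this range $p\le3/4$ and $M_0\ge cN^{1/3}$, which exceeds any fixed multiple of $L^2$ once $N_0$ is large.

### 2. Short cycles

For $1/4\le\epsilon\le1/3$, keeping only the bare path gives $Z_{\Gamma,e}\ge(1-p)^{zt}\ge e^{-5t}$. So, for any $t_0\le L$,
$$b\int\Phi\,dp\ge c\,e^{-5t_0}\sum_{t\le t_0}\tilde q_t .\tag{C2}$$

### 3. Long cycles

Let $8\le t_0<t\le L$ and $1/(2t)\le\epsilon\le1/t$. Condition on the event that $\mathcal T_\Gamma$ is finite and that the two lifts of $e$ at the ends of the path are unoccupied. This event has probability $(1-p)^2v^{(b-1)t}\ge c$.

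The other $(b-1)t$ branches are then independent, with parameter $p^*$. By Appendix A, $|\mathcal T_\Gamma|$ has conditional mean at least $ct^2$ and second moment at most $Kt^4$. By the Paley–Zygmund and Markov inequalities, it lies in $[ct^2,Kt^2]$ with probability at least $c$. Therefore
$$Z_{\Gamma,e}\ge ct^2(c-\Pi_{\Gamma,e}),$$
where $\Pi_{\Gamma,e}$ is the conditional probability that the projection is not injective.

Grow $\mathcal T_\Gamma$ one node at a time until injectivity first fails. At that moment its image contains a subgraph $H$ that is attached to $\Gamma$ and has $r\ge1$ new edges. This $H$ is either a path between two nodes of $\Gamma$, or a second cycle joined to $\Gamma$ by a path of length at least zero. Given $H$ and its oriented closing edge, the $r$ lifted edges are determined. Hence $\Pi_{\Gamma,e}\le\sum_H2r(p^*)^r$.

Put $\beta_t=\max_{n\ge t/2}a_n$. For given $t$ and $r$, the number of pairs $(\Gamma,H)$ is at most
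$$KNb^{t+r}\beta_t\sum_{n\le t+r}q_n .$$
For the first type of $H$, choose the cycle formed by $H$ and the shorter arc of $\Gamma$, and then the longer arc, whose ends are now fixed. For the second type, choose the second cycle, then the joining path, and then $\Gamma$, whose root is now fixed. In both cases, the last choice supplies the factor $\beta_t$.

Since $\lambda^*\le1-1/(2t)$ and $\sum_{n\le t+r}q_n\le\Lambda+3(t+r)/N$, summing over $r$ and over the $t$ choices of $e$ gives
$$\frac1N\sum_{(\Gamma,e):\,|\Gamma|=t}b^{-t}\,\Pi_{\Gamma,e}\le Kt^4\beta_t(\Lambda+1/N).$$
We now integrate the terms of each length $t$ over their own range of $\epsilon$, using $b\,dp\ge d\epsilon$ and $\int_{1/(2t)}^{1/t}\epsilon t^2\,d\epsilon=3/8$. This gives
$$b\int\Phi\,dp\ge c\sum_{t_0<t\le L}\tilde q_t-K(\Lambda+1/N)\sum_{t_0<t\le L}t^4\beta_t .\tag{C3}$$

The last sum can be made as small as we wish by choosing $t_0$ and then $N_0$ large, depending only on $\gamma$. By Eq. (C1), we can thus make the subtracted term at most $c\tilde\Lambda/4+K/N$, where $c$ is the constant in Eq. (C3).

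At least half of $\tilde\Lambda$ comes either from $t\le t_0$ or from $t>t_0$. Using Eq. (C2) in the first case and Eq. (C3) in the second, we obtain $b\int\Phi\,dp\ge c_\gamma\Lambda-K/N$. This completes the proof of Theorem 1. ∎
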